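# A FINITARY $N$-TUPLEWISE INDEPENDENT COUNTEREXAMPLE TO THE CENTRAL LIMIT THEOREM, WITH OPTIMAL CODING RADIUS AND BOUNDED NORMALIZED SUMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $N\ge2$, a strictly stationary sequence of fair random signs is constructed such that (i) any $N$ of its terms are independent, (ii) it is a causal finitary coding of an i.i.d. sequence, with coding radius $R$ satisfying $P(R>n)\le C\sqrt{N/n}$, (iii) its double tail $\sigma$-field is trivial, (iv) with probability one, $|S_n|\le C\sqrt{Nn}$ for all $n$, and (v) the whole sequence $S_n/\sqrt n$ converges in distribution to a non-normal law. Here $C$ is an absolute constant. The bound in (iv) has the optimal order in both $N$ and $n$. The rate in (ii) is exactly critical: every bounded finitary coding with $P(R>n)=o(n^{-1/2})$ and at least linear variance growth is shown to satisfy the central limit theorem.

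*AMS 2020 Mathematics Subject Classification.* 60G10, 60F05, 37A50.

## 1. Introduction

Let $N\ge2$. A random sequence $X=(X_k,\ k\in\mathbb Z)$ is "$N$-tuplewise independent" when any $N$ of its terms with distinct indices are independent. Write $S_n:=X_1+\dots+X_n$.

For identically distributed, square-integrable terms, the case $N=2$ already yields the strong law of large numbers (Etemadi [9]), but not the central limit theorem, or CLT (Janson [12]). Pruss [14] showed that no fixed $N$ yields the CLT. Bradley and Pruss [6] made such examples strictly stationary and ergodic, and Weakley [17] made them mixing in the ergodic-theoretic sense. For $N=3$, without requiring stationarity, Boglioni Beaulieu, Lafaye de Micheaux and Ouimet [3] and Raič [15] obtained non-normal limits with general marginal laws.

The closest earlier result is Theorem 1.1 of Bradley [5]. It provides a strictly stationary, 5-tuplewise independent sequence of fair signs which is a causal function of an i.i.d. sequence, has a trivial double tail $\sigma$-field, and for which every subsequential limit law of $S_n/\sqrt n$ is nondegenerate and non-normal. The case $N\ge6$ was left open there.

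This paper treats two quantitative questions about such examples, for every $N$. How little of the underlying i.i.d. sequence need be read in order to determine $X_0$? And how tightly can the partial sums be confined? A single example is optimal in both respects.

*The main results and comments on them.* Suppose $X_k=f((\eta_{k+i})_{i\in\mathbb Z})$ a.s. for all $k$, where the $\eta_k$ are i.i.d. and $f$ is Borel. The "coding radius" is
$$R:=\inf\{n\ge0:\ \text{the conditional law of $X_0$ given $\eta_{-n},\dots,\eta_n$ is a point mass}\}.$$
The coding is "finitary" if $R<\infty$ a.s., and "causal" if $f$ involves only the coordinates $i\le0$. In the causal case, one gets the same $R$ by conditioning on $\eta_{-n},\dots,\eta_0$. The "double tail $\sigma$-field" of $X$ is $\bigcap_n\sigma(X_k,\ |k|\ge n)$.

**Theorem 1.1.** *There is an absolute constant $C$ such that for every $N\ge2$ there exists a strictly stationary sequence $X$ with the following six properties.*

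*(A) $P(X_0=1)=P(X_0=-1)=1/2$.*

*(B) $X$ is $N$-tuplewise independent.*

*(C) $X$ is a causal finitary coding of a sequence of i.i.d. real random variables, and*
$$P(R>n)\le C\sqrt{N/n}\qquad\text{for all }n\ge1.$$

*(D) The double tail $\sigma$-field of $X$ is trivial.*

*(E) With probability one,*
$$|X_{k+1}+\dots+X_{k+n}|\le C\sqrt{Nn}\qquad\text{for all }k\in\mathbb Z,\ n\ge1.$$

*(F) As $n\to\infty$ through all positive integers, $S_n/\sqrt n$ converges in distribution to a compactly supported law $\mu$ whose first $N$ moments are those of the standard normal law. In particular, $\mu$ is nondegenerate and not normal.*

The second theorem shows that the rate in (C) cannot be improved. It assumes neither tuplewise independence nor causality.

**Theorem 1.2.** *Suppose $X$ is a bounded, centered, finitary coding of an i.i.d. sequence, and put $\sigma_n^2:=ES_n^2$. If*
$$P(R>n)=o(n^{-1/2})\qquad\text{and}\qquad\liminf_{n\to\infty}\sigma_n^2/n>0,$$
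*then $S_n/\sigma_n$ converges in distribution to the standard normal law.*

Properties (A) and (B) give $\sigma_n^2=n$. Thus the two theorems identify a threshold which is the same for all $N$.

**Corollary 1.3.** *Fix $N\ge2$, and consider causal codings with properties (A), (B) and (D). The condition $P(R>n)=o(n^{-1/2})$ implies the CLT, and the condition $P(R>n)=O(n^{-1/2})$ does not. For $s>0$, the condition $ER^s<\infty$ implies the CLT if and only if $s\ge1/2$.*

Central limit theorems for finitary codings go back to Denker and Keane [8]. Briceño, Kosloff and Paviato [7] recently proved such theorems on $\mathbb Z^d$ for regular observables. For $d=1$ and the observable $X_0$, their hypothesis is $ER^s<\infty$ for some $s>2$. In that case, under the stated variance condition, Theorem 1.2 lowers the exponent to its optimal value $1/2$. The significance of this exponent, namely that $o(\sqrt n)$ undetermined symbols are invisible on the CLT scale, was exploited for a different problem by Harvey and Peres [11].

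Property (E) takes the place of the sixth-moment inequality in [5], which cannot hold when $N\ge6$. It rules out the law of the iterated logarithm as well as the CLT. It is optimal up to the value of $C$. Indeed, if (A) and (B) hold, $n\ge N$ and $q:=\lfloor N/2\rfloor$, then
$$ES_n^{2q}\ge(2q-1)!!\;n(n-1)\cdots(n-q+1)\ge\bigl(qn/(2e)\bigr)^q,$$
so that $\operatorname{ess\,sup}|S_n|\ge\sqrt{Nn}/5$.

For a single sum of $n$ signs, the order $\sqrt{Nn}$ is known from Boppana, Håstad, Lee and Viola [4]. Property (E) attains it on all intervals at once. (The almost surely bounded pairwise independent walk of Benjamini, Kozma and Romik [2] has a random bound, so it does not conflict with the lower bound above.)

As in [5], the variables $\eta_k$ are real-valued. Nothing is claimed about codings from a finite alphabet, or about optimality of the factor $\sqrt N$ in (C).

*The method.* The sequence is obtained by repeatedly sorting the entries in an interval and rearranging them by a special random permutation, with long intervals treated before short ones. Several ingredients have earlier sources.

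- The link between limited independence and moment problems is developed in [1].
- Recursive splitting is used for limited independence in [13], and for permutations in [10].
- Point processes invariant under the affine group were used by Vervaat [16] to build self-similar processes.
- The idea for (D), that a finite change in the source should cause only a finite change in $X$, comes from Section 10 of [5].

The rest of the paper is arranged as follows.

§2. Notations and conventions
§3. Some special random permutations
§4. Scaffolding: a scale-invariant random family of intervals
§5. More scaffolding, including the sequence $X$
§6. Proof of properties (A), (B), (E) and (F)
§7. Proof of properties (C) and (D)
§8. Proof of Theorem 1.2

## 2. Notations and conventions

**Notations 2.1.** The integer $N\ge2$ is fixed. The letter $C$ denotes positive absolute constants, which may change from line to line and never depend on $N$. Put $[L]:=\{1,\dots,L\}$. For $v\in[0,1]^{\mathbb Z}$ and a finite nonempty interval $I$ of integers, put
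$$\Delta(v,I):=\sup_{0\le u\le1}\bigl|\#\{k\in I:v_k\le u\}-u|I|\bigr|.$$

**Remark 2.2.** (A) Let $v_{(1)}\le\dots\le v_{(|I|)}$ be the entries of $v$ on $I$ in increasing order, and similarly for $w$. Directly from the definitions,
$$\Bigl|v_{(i)}-\frac i{|I|}\Bigr|\le\frac{\Delta(v,I)}{|I|},\qquad|v_{(i)}-w_{(i)}|\le\|v-w\|_\infty,\qquad|\Delta(v,I)-\Delta(w,I)|\le|I|\,\|v-w\|_\infty.$$

(B) The Prokhorov metric over a complete separable metric space is complete. So a sequence of laws converges if, for each $\delta>0$, it is eventually within distance $\delta$ of some convergent sequence of laws.

## 3. Some special random permutations

**Lemma 3.1.** *Suppose $L\ge2$ and $0\le m\le L$. Put $L_1:=\lfloor L/2\rfloor$ and $L_2:=L-L_1$. Let*
$$p(x):=\binom{L_1}{x}\binom{L_2}{m-x}\Big/\binom Lm$$
*be the hypergeometric law, with mean $\bar x=mL_1/L$. There is a probability law $p^*$, supported within the support of $p$, with the following properties.*

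*(A) It has the same first $N$ moments as $p$.*

*(B) If $p^*(x)>0$, then $|x-\bar x|\le7\sqrt{NL}$.*

*(C) As $L\to\infty$ with $m/L\to1/2$, the law of $(x-\bar x)/\sqrt L$ under $p^*$ converges to a law $\nu$ depending only on $N$.*

**Proof.** If $L<N$, take $p^*=p$. Suppose $L\ge N$. If $x\ge\bar x$ and $p(x+1)>0$, then
$$\frac{p(x+1)}{p(x)}=\frac{(L_1-x)(m-x)}{(x+1)(L_2-m+x+1)}\le1-\frac{4(x-\bar x)}L.$$
Indeed, the denominator is at most $L^2/4$, and it exceeds the numerator by at least $L(x-\bar x)$. Put $h:=\lceil\sqrt{L/N}\,\rceil$ and $x_0:=\lceil\bar x+\sqrt{NL}\,\rceil$. Then
$$p(x+h)\le e^{-4}p(x)\qquad(x\ge x_0).\tag{3.1}$$

Fix $b\in\{0,\dots,h-1\}$, and write $q_t:=p(x_0+b+th)$ for integers $t\ge0$. Let $\ell_0,\dots,\ell_N$ be the Lagrange polynomials for the nodes $0,\dots,N$. For each $t>2N$, remove the mass $q_t$ from $x_0+b+th$, and add the signed mass $q_t\ell_i(t)$ at $x_0+b+ih$ for each $i\in\{0,\dots,N\}$. This preserves the integral of every polynomial of degree at most $N$.

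For $t>2N$ one has $|\ell_i(t)|\le t^N/(i!(N-i)!)\le e^{2t}$. Hence by (3.1),
$$\sum_{t>2N}q_t|\ell_i(t)|\le q_i\sum_{t>2N}e^{4N-2t}\le q_i/2.\tag{3.2}$$
So the masses stay nonnegative, and no new support point appears.

Do this for every $b$, and carry out the mirror-image operation on the left tail, where the same estimates apply to $m-x$. The resulting law $p^*$ satisfies (A). It satisfies (B) because $\sqrt{NL}+(2N+1)h\le7\sqrt{NL}$.

In the regime of (C), Stirling's formula shows that $\sqrt L\,p(x)$ is bounded, and that it tends to the centered normal density of variance $1/16$ at $u$ whenever $(x-\bar x)/\sqrt L\to u$. Also $h/\sqrt L\to N^{-1/2}$.

Take $x=\lfloor\bar x+u\sqrt L\rfloor$. For all but finitely many $u$, the role of $x$ above (untouched, emptied, or node number $i$) is eventually independent of $L$. Then $\sqrt L\,p^*(x)$ converges, by the domination in (3.2). These functions of $u$ are uniformly bounded and vanish outside a fixed compact set, so (C) follows. ∎

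**Definition 3.2.** A random $m$-element subset of $[L]$ is "$N$-uniform" if any $N$ or fewer of its membership indicators have the same joint law as for a uniformly distributed $m$-element subset. A random permutation of $[L]$ is "$N$-uniform" if its values at any $N$ or fewer points have the same joint law as for a uniformly distributed permutation.

**Lemma 3.3.** *For $L\ge1$ and $0\le m\le L$, there is an $N$-uniform $m$-element set $G\subset[L]$ such that always*
$$\bigl|\,|G\cap[k]|-km/L\,\bigr|\le C\sqrt{NL}\qquad(0\le k\le L).\tag{3.3}$$
*For $m=\lfloor L/2\rfloor$, the polygonal function with value $L^{-1/2}(|G\cap[k]|-km/L)$ at $k/L$ converges in law in $C[0,1]$ as $L\to\infty$.*

**Proof.** The case $L=1$ is trivial. For $L\ge2$, cut $[L]$ into consecutive parts of lengths $L_1$ and $L_2$. Choose $x$ with law $p^*$. Given $x$, choose recursively and independently an $x$-element subset of the first part and an $(m-x)$-element subset of the second. Let $G$ be their union.

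Take $r_1$ points in the first part and $r_2$ in the second, with $r_1+r_2\le N$. By induction, the conditional probability that all of them lie in $G$ is, in falling factorial notation,
$$\frac{(x)_{r_1}(m-x)_{r_2}}{(L_1)_{r_1}(L_2)_{r_2}}.$$
This polynomial in $x$ has the same mean under $p^*$ as under $p$. Inclusion–exclusion now gives $N$-uniformity.

The maximum of the left side of (3.3) exceeds the larger of the corresponding maxima for the two parts by at most $|x-\bar x|\le7\sqrt{NL}$. Both parts have length at most $2L/3$, so (3.3) follows by summing a geometric series.

Now let $m=\lfloor L/2\rfloor$, and consider the first $j$ generations of the recursion, with $j$ fixed. In each interval that is split, the proportion of points of $G$ tends to $1/2$, uniformly over all outcomes, by (3.3). By Lemma 3.1(C) and successive conditioning, the $2^j-1$ normalized deviations converge jointly to independent variables with law $\nu$.

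Hence the polygon through the division points of these generations converges in law. By (3.3), applied in each remaining interval, its uniform distance from the full polygon is at most $C\sqrt{N(2^{-j}+1/L)}$. Remark 2.2(B) completes the proof. ∎

For a permutation $\pi$ of $[L]$ and $0\le k,m\le L$, define
$$b_\pi(k,m):=\#\{i\le k:\pi(i)\le m\}-km/L.$$

**Lemma 3.4.** *For every $L\ge1$ there is an $N$-uniform permutation $\pi=\pi_L$ of $[L]$ with the following properties.*

*(A) Always, $|b_\pi(k,m)|\le C\sqrt{NL}$ for all $k,m$.*

*(B) $E\bigl(b_\pi(k,m)-b_\pi(k,m')\bigr)^2\le|m-m'|$ for all $k,m,m'$.*

*(C) The polygonal function with value $L^{-1/2}b_\pi(k,\lfloor L/2\rfloor)$ at $k/L$ converges in law in $C[0,1]$ as $L\to\infty$.*

**Proof.** For $L\ge2$, take $G$ from Lemma 3.3 with $m=L_1$. List $G$ and its complement in increasing order. Map the first list onto $[L_1]$ by a copy $\pi'$ of $\pi_{L_1}$, and the second onto $L_1+[L_2]$ by a copy of $\pi_{L_2}$. The set and the two copies are independent. By induction, the resulting permutation is $N$-uniform.

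If $m\le L_1$ and $k_1:=|G\cap[k]|$, then
$$b_\pi(k,m)=b_{\pi'}(k_1,m)+(m/L_1)(k_1-kL_1/L).$$
For $m>L_1$, counting the values greater than $m$ gives the analogous identity for the complement of $G$. Thus (A) follows from (3.3) and a geometric series.

The difference in (B) is a centered count. Since $N\ge2$, its variance is the hypergeometric one, which is at most $|m-m'|$. Statement (C) is contained in Lemma 3.3. ∎

## 4. Scaffolding (part 1)

The intervals on which the permutations act must cover the line at every scale, without crowding. Their law must be invariant under dilations, and they must be determined causally and locally.

Let $\mathbb H:=\{z=(x,y):y>0\}$ be the hyperbolic plane, with distance $d$, closed discs $D(z,s)$ and area measure $y^{-2}dx\,dy$. Boundedness in $\mathbb H$ refers to $d$. Call $y$ the "height" of $z$, and put
$$J(z):=(x,x+y].$$
The "affine maps" $(x,y)\mapsto(ax+b,ay)$, $a>0$, preserve distance and area. Recall that
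$$d(z,z')\le s\quad\Longrightarrow\quad|\log(y'/y)|\le s\ \text{ and }\ |x'-x|\le y\sinh s.\tag{4.1}$$

**Construction 4.1.** Take parameters $\lambda>0$, $\rho\in(0,1/20)$ and $\varepsilon\in(0,1/2)$. Two distinct points $z,z'$ "conflict" if either
$$d(z,z')<\rho,\qquad\text{or}\qquad d(z,z')<2\ \text{ and }\ |\log(y'/y)|<\varepsilon.$$
Let $\Pi$ be a Poisson process on $\mathbb H$ with intensity $\lambda$ times area. A point of $\Pi$ is "free" if it conflicts with no other point of $\Pi$. (This is a Matérn-type thinning.)

Let $H$ be the set of all $z\in\mathbb H$ which are at distance at least $1/20$ from every free point and conflict with no free point. The set $H$ is closed. Whether $z\in H$, and whether $z$ is a free point, are determined by $\Pi\cap D(z,4)$.

A "chain" is a finite sequence in $H$ with consecutive distances less than 2. The classes of points of $H$ joined by chains are the "clusters." They are closed, and distinct clusters are at distance at least 2.

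For $z\in\mathbb H$, let $\Lambda(z)$ be the least integer $s\ge1$ such that no chain starting in $D(z,1)$ leaves $D(z,s)$. Let $M(\rho)$ be the largest size of a $\rho$-separated subset of a disc of radius 3.

**Lemma 4.2.** *The parameters can be chosen so that $2\varepsilon M(\rho)<1/20$ and $Ee^{\Lambda(z)}\le C$ for all $z$.*

**Proof.** Cover a disc $D(c,1)$ by a fixed number of discs of radius $1/60$ centered in it. Suppose each small disc contains a point of $\Pi$, and all points of $\Pi\cap D(c,2)$ are free. Then $H$ misses $D(c,1)$. Bounding the expected number of conflicting pairs, one obtains
$$P\bigl(H\cap D(c,1)\ne\emptyset\bigr)\le Ce^{-\lambda/C}+C\lambda^2(\rho^2+\varepsilon),$$
with $C$ independent of the parameters. For any given $p>0$, the right side can be made at most $p$ by choosing first $\lambda$, then $\rho$, then $\varepsilon$. The last choice can also ensure $2\varepsilon M(\rho)<1/20$.

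Fix a maximal 1-separated set of "vertices" in $\mathbb H$. Let $D_0$ bound the number of vertices in a disc of radius 10. Call a vertex $c$ "bad" if $H$ meets $D(c,1)$. This event depends only on $\Pi\cap D(c,5)$.

Suppose $s\ge4$ and $\Lambda(z)>s$. Then there is a self-avoiding sequence of $\ell:=\lceil(s-3)/4\rceil$ bad vertices which starts in $D(z,2)$ and has steps of length at most 4. There are at most $D_0^\ell$ candidate sequences. Each contains at least $\ell/D_0$ vertices at mutual distances greater than 10, and these are bad independently. Hence
$$P(\Lambda(z)>s)\le\bigl(D_0\,p^{1/D_0}\bigr)^\ell.$$
Choose $p$ with $D_0p^{1/D_0}\le e^{-8}$. The bound is then at most $e^{-2(s-3)}$. ∎

From now on $\lambda,\rho,\varepsilon$ are fixed absolute constants. Put
$$K:=(1-e^{-\varepsilon})^{-1},\qquad K':=(K+1)e^4.$$
Let $\Omega_0$ be the event that all clusters are bounded, hence compact. By Lemma 4.2, $P(\Omega_0)=1$.

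**Construction 4.3.** Order $\mathbb H$ lexicographically by the pair $(x-Ky,\ y)$. On $\Omega_0$, treat each cluster as follows. Select its first point, delete that point and all points in conflict with it, and repeat on what remains.

The remaining set is always compact, so its first point exists (and depends measurably on $\Pi$) unless the set is empty. The selected points are $\rho$-separated, so the procedure ends after finitely many steps.

Let $\Xi$ consist of the free points and the selected points. No two points of $\Xi$ conflict.

**Lemma 4.4.** *On $\Omega_0$, the $\rho$-separated set $\Xi$ has the following properties.*

*(A) If $z,z'\in\Xi$ are distinct and $J(z)$ meets $J(z')$, then $|\log(y'/y)|\ge\varepsilon$.*

*(B) For every $y>0$, the intervals $J(z)$, $z\in\Xi$, with heights in $[y,3y)$ cover $\mathbb R$.*

*(C) The map $\Pi\mapsto\Xi$ commutes with the affine maps. In particular, the law of $\Xi$ is invariant under them.*

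*(D) Adding or deleting finitely many points of $\Pi$ preserves $\Omega_0$ and changes only finitely many points of $\Xi$.*

*(E) The set $\Xi\cap\{x\le Ky\}$ is determined by $\Pi\cap\{x\le K'y\}$.*

*(F) The event $\{\Lambda(z)\le s\}$, and on that event the set $\Xi\cap D(z,1)$, are determined by $\Pi\cap D(z,s+6)$.*

**Proof.** (A) If the intervals meet, then $|x-x'|\le\max(y,y')$. If also $|\log(y'/y)|<\varepsilon$, then $d(z,z')<1+\varepsilon<2$, and the points would conflict.

(B) We first show that every $z_0\in\mathbb H$ is within distance $1/10$ of $\Xi$. Consider a vertical segment of length $1/20$ starting at $z_0$. The disc $D(z_0,3)$ contains at most $M(\rho)$ points of $\Xi$. Since $2\varepsilon M(\rho)<1/20$, some point $z$ of the segment has log-height differing by at least $\varepsilon$ from all of theirs.

If $d(z,\Xi)\ge1/20$, then $z$ conflicts with no point of $\Xi$. It would then belong to $H$ and never be deleted in Construction 4.3, which is impossible. So $d(z_0,\Xi)\le1/10$.

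Now let $t\in\mathbb R$, and take $z_0=(t-y,2y)$. By (4.1), a point $(x',y')\in D(z_0,1/10)$ satisfies $1.8y\le y'\le2.3y$ and $|x'-(t-y)|\le0.21y$. Its interval therefore contains $t$.

(C) The affine maps preserve distance, conflict and the order.

(D) The set of free points and the set $H$ change only within a bounded region. Only finitely many old clusters come within distance 2 of that region, and their union is bounded. All other clusters, and the selections in them, are unaffected.

(E) A point of $H$ is selected if and only if no earlier selected point conflicts with it. Hence the selected points in $\{x\le Ky\}$ are obtained by running the procedure on $H\cap\{x\le Ky\}$ alone. Moreover, if $x\le Ky$ and $z'\in D(z,4)$, then (4.1) gives $x'\le Ky+e^4y'\le K'y'$.

(F) A chain leaving $D(z,s)$ makes its first exit within $D(z,s+2)$, and $H\cap D(z,s+2)$ is determined by $\Pi\cap D(z,s+6)$. If $\Lambda(z)\le s$, then every cluster meeting $D(z,1)$ lies in $D(z,s)$. ∎

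## 5. Scaffolding (part 2)

Throughout this section we work on $\Omega_0$.

**Construction 5.1.** (A) Put $y_*:=2/\varepsilon$. A "block" is a set $B=J(z)\cap\mathbb Z$, where $z\in\Xi$ has height at least $y_*$. By Lemma 4.4(A), two such points with intersecting intervals have heights differing by more than 2. So distinct points give distinct blocks. Write $y(B)$ for the height. Then $y(B)/2\le|B|\le2y(B)$.

(B) For every finite nonempty interval $B$ of integers, let $\pi_B$ be a copy of the permutation $\pi_{|B|}$ of Lemma 3.4. These copies are independent of each other and of $\Pi$.

For a block $B=\{a+1,\dots,a+L\}$, define a map $T_B$ of $[0,1]^{\mathbb Z}$ by
$$(T_Bv)_{a+i}:=v_{(\pi_B(i))}\qquad(i\in[L]),$$
where $v_{(1)}\le\dots\le v_{(L)}$ are the entries of $v$ on $B$. Entries outside $B$ are unchanged.

(C) A "band" is a half-open range of heights of logarithmic length at most $\varepsilon$. By Lemma 4.4(A), the blocks in a band are disjoint, so their maps can be applied simultaneously.

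For $y_*\le y\le y'$, let $T_{y,y'}$ apply all blocks with heights in $[y,y')$, from the highest to the lowest. This is a composition of finitely many bands, and it does not depend on how the range is cut into bands. By Remark 2.2(A),
$$\|T_{y,y'}v-T_{y,y'}w\|_\infty\le\|v-w\|_\infty.\tag{5.1}$$

**Definition 5.2.** Fix $u\in[0,1]$. A "path" of $v$ is a function $f:\mathbb Z\to\mathbb R$ with
$$f(k)-f(k-1)=\mathbf 1\{v_k\le u\}-u.$$
For any function $f$ on $\mathbb Z$, put
$$\operatorname{Lip}f:=\sup_k|f(k)-f(k-1)|,\qquad\operatorname{osc}_yf:=\sup_{|k-k'|\le y}|f(k)-f(k')|.$$

For a block $B=\{a+1,\dots,a+L\}$, let $A_B$ be the linear operator which replaces $f$ on $[a,a+L]$ by its chord. Define $A_{y,y'}$ from these operators in the same way as $T_{y,y'}$.

Suppose $f$ is a path of $v$, and let $m:=\#\{k\in B:v_k\le u\}$. Then $(T_Bv)_{a+i}\le u$ exactly when $\pi_B(i)\le m$. Consequently $T_Bv$ has the path $A_Bf+g_B$, where
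$$g_B(a+k):=b_{\pi_B}(k,m)\quad(0\le k\le L),\qquad g_B:=0\ \text{ elsewhere}.\tag{5.2}$$

**Lemma 5.3.** *Suppose $y_*\le y\le y'$.*

*(A) The value $(A_{y,y'}f)(k)$ is a convex combination of values $f(k')$ with $|k'-k|\le2Ky'$. The weights depend only on the blocks within that range. In particular, $\|A_{y,y'}f-f\|_\infty\le C\operatorname{osc}_{y'}f$.*

*(B) If $y'\ge3y$, then $\operatorname{Lip}(A_{y,y'}f)\le C(\operatorname{osc}_{y'}f)/y'$.*

*(C) If $f$ is a path of $v$, then $T_{y,y'}v$ has the path $A_{y,y'}f+g$, where*
$$g=\sum_{B:\ y\le y(B)<y'}A_{y,y(B)}\,g_B.\tag{5.3}$$
*Here $g_B$ is computed from the entries present when $B$ is applied. Moreover,*
$$\|g\|_\infty\le C\sqrt{Ny'},\qquad|g(k)-g(k')|\le C\sqrt{N(|k-k'|+y)}.\tag{5.4}$$

**Proof.** (A) Cut the range of heights into bands with upper ends $y'e^{-i\varepsilon}$, $i\ge0$. Band $i$ replaces each value by a convex combination of values at distance at most $2y'e^{-i\varepsilon}$. These distances sum to at most $2Ky'$.

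(B) Each $A_B$ averages the increments over $B$, so it does not increase $\operatorname{Lip}$. We may therefore take $y=y'/3$. By Lemma 4.4(B), each site $k$ lies in some block with height in $[y,y')$. The last such block $B$ to be applied sets the increment at $k$ equal to the slope of a chord of $A_{y(B),y'}f$ over $B$. By (A), this slope has absolute value at most $C(\operatorname{osc}_{y'}f)/|B|$, and $|B|\ge y'/6$.

(C) Formula (5.3) follows from (5.2) by linearity. Now use bands with lower ends $t_i:=ye^{i\varepsilon}<y'$, and let $g_i$ be the sum of the $g_B$ in band $i$. Then $g=\sum_iA_{y,t_i}g_i$.

Within a band the supports are disjoint, so Lemma 3.4(A) gives $\|g_i\|_\infty\le C\sqrt{Nt_i}$. This proves the first bound in (5.4).

For the second, put $s:=|k-k'|+3y$. Use the supremum bound when $t_i\le s$, and (B) when $t_i>s$. This gives
$$|g(k)-g(k')|\le C\sum_{t_i\le s}\sqrt{Nt_i}+Cs\sum_{t_i>s}\sqrt{N/t_i}\le C\sqrt{Ns}.\qquad∎$$

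**Construction 5.4.** (A) For $y\ge y_*$ and $k\in\mathbb Z$, let $B$ be the lowest block of height at least $y$ that contains $k$. By Lemma 4.4(A)(B), it exists, is unique, and has height less than $3y$. If $k$ is its $i$th element, put
$$W^y_k:=\pi_B(i)/|B|.$$

(B) For each integer $Y\ge y_*$, define an auxiliary sequence $w^Y$ as follows. Let $\ell:=\lceil\sqrt Y\rceil$. On each interval $(j\ell,(j+1)\ell]$, $j\in\mathbb Z$, place the numbers $1/\ell,2/\ell,\dots,1$ in uniformly random order, independently of everything else.

**Lemma 5.5.** *For each $y\ge y_*$, the two limits*
$$V^y:=\lim_{Y\to\infty}T_{y,Y}w^Y=\lim_{y'\to\infty}T_{y,y'}W^{y'}\tag{5.5}$$
*exist in supremum norm and agree. There is an absolute constant $C_0$ such that, for $y'\ge y$ and all intervals $I$,*
$$V^y=T_{y,y'}V^{y'},\qquad\|V^y-T_{y,y'}W^{y'}\|_\infty\le C_0\sqrt{N/y'},\tag{5.6}$$
$$\Delta(V^y,I)\le C\sqrt{N(|I|+y)}.\tag{5.7}$$

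**Proof.** For every $u$, a path $f$ of $w^Y$ satisfies $\operatorname{osc}_Yf\le2\ell+Y/\ell\le C\sqrt Y$. So for $Y\ge3y$, Lemma 5.3(B)(C) gives
$$\Delta(T_{y,Y}w^Y,I)\le C\sqrt{N(|I|+y)}+C|I|/\sqrt Y.\tag{5.8}$$

Suppose $Y\ge9y'$, and let $B$ and $i$ be as in the definition of $W^{y'}_k$. Then $(T_{y',Y}w^Y)_k$ is the $\pi_B(i)$th smallest entry of $T_{y(B),Y}w^Y$ on $B$. By (5.8) and Remark 2.2(A), it differs from $W_k^{y'}$ by at most $C_0\sqrt{N/y'}$. Hence by (5.1),
$$\|T_{y,Y}w^Y-T_{y,y'}W^{y'}\|_\infty\le C_0\sqrt{N/y'}.$$
This proves (5.5) and (5.6). Finally, (5.7) follows from (5.8) and Remark 2.2(A). ∎

By the second expression in (5.5), $V^y$ depends only on the blocks of height at least $y$ and on their permutations.

**Construction 5.6.** Put $U:=V^{y_*}$. The sequence for Theorem 1.1 is
$$X_k:=\begin{cases}1&\text{if }U_k\le1/2,\\-1&\text{if }U_k>1/2.\end{cases}$$
Off $\Omega_0$, put $X_k:=1$ for all $k$. The second expression in (5.5) commutes with integer translations, so $U$ and $X$ are strictly stationary.

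## 6. Proof of properties (A), (B), (E) and (F) in Theorem 1.1

**Lemma 6.1.** *Conditionally on $\Pi$, the variables $U_k$ are uniformly distributed on $[0,1]$ and $N$-tuplewise independent.*

**Proof.** Condition on $\Pi$. Apply one band to a random sequence $v$ that is independent of the permutations of that band. By $N$-uniformity, the output at $N$ distinct sites has, given $v$, the same law as if each block had been shuffled uniformly. Its unconditional law is therefore a mixture of laws of $v$ at $N$ distinct sites.

Iterating, the law of $T_{y_*,Y}w^Y$ at $N$ distinct sites is a mixture of laws of $w^Y$ at $N$ distinct sites. As $Y\to\infty$, the latter laws converge to Lebesgue measure on $[0,1]^N$, uniformly in the choice of sites. Now use (5.5). ∎

*Proof of (A), (B) and (E).* Properties (A) and (B) follow from Lemma 6.1. Property (E) follows from (5.7), because $|\sum_{k\in I}X_k|\le2\Delta(U,I)$ and $y_*$ is an absolute constant.

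*Proof of (F).* Take $u=1/2$ in Definition 5.2. Fix $M\ge3$, and let $n\ge My_*$.

**Step 6.2.** We first discard the heights outside $[n/M,Mn)$. Let $f$ be a path of $V^{Mn}$. By (5.6) and Lemma 5.3(C), the sequence $V^{n/M}$ has the path
$$f':=A_{n/M,Mn}f+g,\qquad g=\sum_{B:\ n/M\le y(B)<Mn}A_{n/M,y(B)}\,g_B.$$
By (5.7) and Lemma 5.3(B), the term $A_{n/M,Mn}f$ changes by at most $C\sqrt{Nn/M}$ between 0 and $n$.

Also $U=T_{y_*,n/M}V^{n/M}$. So by (5.7) and Lemma 5.3(A)(C), $U$ has a path within uniform distance $C\sqrt{Nn/M}$ of $f'$. Therefore
$$\bigl|S_n-2(g(n)-g(0))\bigr|\le C\sqrt{Nn/M}.\tag{6.1}$$

By Lemma 5.3(A), the expression for $g(n)-g(0)$ involves only points of $\Xi$ in the region
$$n/M\le y<Mn,\qquad|x|\le CMn.\tag{6.2}$$
Since $\Xi$ is $\rho$-separated, their number is bounded in terms of $M$ alone.

**Step 6.3.** Let $g_B^\circ$ be defined by (5.2) with $\lfloor|B|/2\rfloor$ in place of the actual count $m$. Let $g^\circ$ be the corresponding version of $g$.

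The count $m$ is determined by $\Pi$ and the permutations of the blocks higher than $B$. So, given $\Pi$, it is independent of $\pi_B$. By (5.7), $|m-|B|/2|\le C\sqrt{N|B|}$. Lemma 3.4(B) now yields
$$E\bigl((g_B(k)-g_B^\circ(k))^2\mid\Pi\bigr)\le C\sqrt{NMn}\qquad\text{for every }k.$$
The weights in Lemma 5.3(A) depend only on $\Pi$, and boundedly many blocks contribute. Hence, for fixed $M$ and $N$, replacing $g$ by $g^\circ$ changes $g(n)-g(0)$ by $O(n^{1/4})$ in $L^2$.

**Step 6.4.** We show that $G_n:=n^{-1/2}(g^\circ(n)-g^\circ(0))$ converges in law. By Lemma 4.4(C), its law is unchanged if the blocks are formed from the dilated set $n\Xi$ instead of $\Xi$. Make this replacement and condition on $\Xi$. The points in (6.2) then come from a finite subset of $\Xi$ that does not depend on $n$.

Rescale the line by $1/n$, and interpolate functions linearly. For each point $(x,y)$ of this finite set, the endpoints of its block converge to $x$ and $x+y$. The functions $n^{-1/2}g_B^\circ(n\,\cdot)$ are independent. By Lemma 3.4(C), each converges in law, in the uniform norm, to a continuous function with compact support.

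Replacing a continuous function by its chord on an interval is an operation jointly continuous in the function and the two distinct endpoints. The variable $G_n$ is obtained by a fixed finite sequence of such operations, additions and evaluations. So $G_n$ converges in law given $\Xi$, and hence also unconditionally.

**Step 6.5.** Since $M$ was arbitrary, (6.1), Steps 6.3 and 6.4, and Remark 2.2(B) show that $S_n/\sqrt n$ converges to a law $\mu$. By (E), $\mu$ is supported in $[-C\sqrt N,C\sqrt N]$, and all moments converge. By (A) and (B), the first $N$ moments of $S_n$ are those of a sum of independent fair signs. This proves (F). ∎

## 7. Proof of properties (C) and (D) in Theorem 1.1

**Step 7.1.** Fix an integer $K''\ge2K+1$. For $k\in\mathbb Z$, let $\eta_k$ consist of

- the set $\Pi\cap\{k-1<x-K'y\le k\}$, translated horizontally by $-k$, and
- the permutations $\pi_B$ for all intervals $B$ with $\min B-K''|B|=k$, listed by length.

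The $\eta_k$ are i.i.d. elements of a standard Borel space, so they can be coded as real random variables. Together they determine $X$, and shifting $\eta$ shifts $X$.

**Step 7.2.** For $j\ge0$, define
$$y_j:=2^jy_*,\qquad e_j:=C_0\sqrt{N/y_j},\qquad U^{(j)}:=(T_{y_*,y_j}W^{y_j})_0,$$
$$\Gamma_j:=\{(x,y):\ |x|\le Ky,\ \ y_j\le y\le3y_j\}.$$
By (5.6),
$$|U_0-U^{(j)}|\le e_j.\tag{7.1}$$

Trace the computation of $U^{(j)}$ backward from site 0. Each block used, including those that define the needed entries of $W^{y_j}$, has height less than $3y_j$. It is the last of a sequence of blocks with increasing heights, in which the first contains 0 and consecutive ones intersect. By Lemma 4.4(A), its point $(x,y)$ satisfies
$$|x|\le y(1+e^{-\varepsilon}+e^{-2\varepsilon}+\cdots)=Ky.$$
Thus $U^{(j)}$ is determined by the points of $\Xi$ in $\Gamma_0\cup\dots\cup\Gamma_j$ and their permutations.

By Lemma 4.4(E), these points are determined by $(\eta_k,\ k\le0)$. Their blocks satisfy $\min B\le Ky(B)+1\le K''|B|$, so their permutations are also recorded in $(\eta_k,\ k\le0)$. By (7.1), the coding is causal.

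**Step 7.3.** Each $\Gamma_j$ is a dilate of $\Gamma_0$. So it can be covered by at most $C$ unit discs centered in it. Let $\Lambda_j$ be the largest value of $\Lambda$ at their centers. By Lemma 4.2, $Ee^{\Lambda_j}\le C$.

By (4.1), all points within distance $s+6$ of $\Gamma_j$ satisfy $|x-K'y|\le Cy_je^s$. The permutations of the blocks from $\Gamma_j$ are recorded at times of absolute value at most $Cy_j$. Hence, by Lemma 4.4(F), there is an absolute constant $C_1$ such that
$$Q_j:=C_1y_je^{\Lambda_j}$$
has the following property. The variables $\eta_{-n},\dots,\eta_n$ determine whether $Q_j\le n$, and on that event they determine $\Xi\cap\Gamma_j$ and the associated permutations. By Markov's inequality,
$$P(Q_j>n)\le C\min(1,2^j/n).\tag{7.2}$$

Let $\tau$ be the least $j$ such that $|U^{(j)}-1/2|>e_j$. By (7.1), $U^{(\tau)}$ determines $X_0$. If $\tau>j$, then $|U_0-1/2|\le2e_j$. So Lemma 6.1 gives $P(\tau>j\mid\Pi)\le4e_j$, and therefore
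$$P(\tau\ge j\mid\Pi)\le C\sqrt N\,2^{-j/2}\qquad(j\ge0).\tag{7.3}$$
In particular, $\tau<\infty$ a.s.

The event $\{\max_{j\le\tau}Q_j\le n\}$, and the value of $X_0$ on it, are determined by $\eta_{-n},\dots,\eta_n$. So $R\le n$ a.s. on that event. Each $Q_j$ is a function of $\Pi$, so (7.2) and (7.3) yield
$$P(R>n)\le\sum_{j\ge0}P(\tau\ge j,\ Q_j>n)\le C\sqrt N\sum_{j\ge0}2^{-j/2}\min(1,2^j/n)\le C\sqrt{N/n}.$$
This proves (C).

**Step 7.4.** Take a countable, locally finite partition of $\mathbb H$ into bounded Borel cells. Realize the construction on the product space whose independent coordinates are the restrictions of $\Pi$ to the cells and the permutations $\pi_B$. Each permutation ranges over the support of its law.

Suppose two outcomes differ in finitely many coordinates. By Lemma 4.4(D), both lie in $\Omega_0$ or neither does. In the second case they give the same $X$.

In the first case, only finitely many blocks and permutations differ. Choose $y\ge y_*$ above the heights of all blocks concerned. The sequence $V^y$ is the same for both outcomes. Moreover, $U_k=(T_{y_*,y}V^y)_k$ is computed from $V^y$ using only blocks within distance $Cy$ of $k$. So the two sequences $X$ agree outside a finite set.

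An event in the double tail $\sigma$-field is, for every $n$, determined by $(X_k,\ |k|\ge n)$. It is therefore invariant under every change of finitely many coordinates of the product space. By Kolmogorov's zero–one law, its probability is 0 or 1. This proves (D), and completes the proof of Theorem 1.1. ∎

## 8. Proof of Theorem 1.2

Now let $X$ be as in Theorem 1.2, scaled so that $|X_k|\le1$. Let $R_k$ be the coding radius at site $k$, and put
$$M_n:=\#\{k\in[n]:R_k>n\}.$$
The hypothesis says that $\|M_n\|_1=o(\sqrt n)$. The main point is that this bound improves itself to one in $L^4$, because the event $\{R_k>m\}$ is determined by $\eta_{k-m},\dots,\eta_{k+m}$.

**Lemma 8.1.** *One has $\|M_n\|_4=o(\sqrt n)$.*

**Proof.** Fix an integer $q\ge2$. For $n\ge q$, let $m:=\lceil n/q\rceil$, so that $m<n$ and $m\le2n/q$. Then
$$M_n\le\#\{k\in[qm]:R_k>m\}.$$
The right side is a sum of $q$ consecutive copies of $M_m$. Those whose indices agree modulo 3 are independent.

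A sum of at most $q$ independent copies of a centered variable $Z$ has fourth moment at most $qEZ^4+3q^2(EZ^2)^2$. Center the copies and apply this to each residue class. The result is
$$\|M_n\|_4\le q\|M_m\|_1+6q^{1/4}\|M_m\|_4+4q^{1/2}\|M_m\|_2.$$
By Hölder's inequality,
$$q^{1/2}\|M_m\|_2\le\bigl(q\|M_m\|_1\bigr)^{1/3}\bigl(q^{1/4}\|M_m\|_4\bigr)^{2/3}\le q\|M_m\|_1+q^{1/4}\|M_m\|_4.$$
Thus $a_n:=\|M_n\|_4/\sqrt n$ satisfies
$$a_n\le10\sqrt2\,q^{-1/4}a_m+5\sqrt{2q}\,\sqrt m\,P(R>m).$$
Choose $q$ so that the first coefficient is at most $1/2$. The last term tends to 0. By induction $(a_n)$ is bounded, and then $\limsup a_n\le\frac12\limsup a_n$. ∎

**Lemma 8.2.** *The variables $Z_n:=E(S_n\mid\eta_1,\dots,\eta_n)$ satisfy $\|S_n-Z_n\|_4=o(\sqrt n)$.*

**Proof.** For $k\in[n]$, let $d_k:=\min(k-1,n-k)$. On the event $\{R_k\le d_k\}$ one has $X_k=E(X_k\mid\eta_1,\dots,\eta_n)$ a.s. Hence
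$$|S_n-Z_n|\le2\,\#\{k\in[n]:R_k>d_k\}.$$
The sites with $2^i\le d_k<2^{i+1}$ lie in two intervals of length $2^i$. By stationarity and Lemma 8.1,
$$\|S_n-Z_n\|_4\le4+4\sum_{i\ge0:\ 2^i\le n}\|M_{2^i}\|_4=o(\sqrt n).\qquad∎$$

*Completion of the proof.* Fix an integer $q\ge2$, and let $m:=\lfloor n/q\rfloor$. Applying Lemma 8.2 to $q$ consecutive intervals of length $m$ gives independent copies $Z_m^{(1)},\dots,Z_m^{(q)}$ of $Z_m$ such that
$$\bigl\|S_n-(Z_m^{(1)}+\dots+Z_m^{(q)})\bigr\|_4=o(\sqrt n).\tag{8.1}$$
Since $\liminf\sigma_n^2/n>0$, it follows that
$$\|Z_m\|_2\sim\sigma_m,\qquad\|Z_m\|_4\sim\|S_m\|_4,\qquad\sigma_n^2\sim q\sigma_m^2.\tag{8.2}$$

First take $q=2$, and put $\kappa_n:=ES_n^4/\sigma_n^4$ for large $n$. By (8.1) and (8.2),
$$\kappa_n=(1+o(1))\,\frac{\kappa_{\lfloor n/2\rfloor}+3}2.$$
Hence $(\kappa_n)$ is bounded, and $\limsup\kappa_n\le3$.

Now let $q$ be arbitrary. Apply the Berry–Esseen theorem to the independent sum in (8.1), using (8.2) and the bound on $\kappa_m$. With $\Phi$ the standard normal distribution function, this gives
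$$\limsup_{n\to\infty}\ \sup_t\bigl|P(S_n\le t\sigma_n)-\Phi(t)\bigr|\le C/\sqrt q.$$
Letting $q\to\infty$ proves Theorem 1.2. ∎

Corollary 1.3 follows from the two theorems. For its last sentence, note that $ER^{1/2}<\infty$ implies $P(R>n)=o(n^{-1/2})$, whereas property (C) gives $ER^s<\infty$ for every $s\in(0,1/2)$.

## References

[1] I. Benjamini, O. Gurel-Gurevich and R. Peled, On $K$-wise independent distributions and Boolean functions, arXiv:1201.3261.

[2] I. Benjamini, G. Kozma and D. Romik, Random walks with $k$-wise independent increments, *Electron. Comm. Probab.* 11 (2006), 100–107.

[3] G. Boglioni Beaulieu, P. Lafaye de Micheaux and F. Ouimet, Counterexamples to the classical central limit theorem for triplewise independent random variables having a common arbitrary margin, arXiv:2104.02292.

[4] R. Boppana, J. Håstad, C.H. Lee and E. Viola, Bounded independence versus symmetric tests, *ACM Trans. Comput. Theory* 11 (2019).

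[5] R.C. Bradley, A strictly stationary, "causal," 5-tuplewise independent counterexample to the central limit theorem, arXiv:0911.2905.

[6] R.C. Bradley and A.R. Pruss, A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem, *Stochastic Process. Appl.* 119 (2009), 3300–3318.

[7] R. Briceño, Z. Kosloff and N. Paviato, Central limit theorems for finitary factors of iid processes, arXiv:2609.35332.

[8] M. Denker and M. Keane, Almost topological dynamical systems, *Israel J. Math.* 34 (1979), 139–160.

[9] N. Etemadi, An elementary proof of the strong law of large numbers, *Z. Wahrsch. verw. Gebiete* 55 (1981), 119–122.

[10] H. Finucane, R. Peled and Y. Yaari, A recursive construction of $t$-wise uniform permutations, arXiv:1201.4960.

[11] N. Harvey and Y. Peres, An invariant of finitary codes with finite expected square root coding length, *Ergodic Theory Dynam. Systems* 31 (2011), 77–90.

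[12] S. Janson, Some pairwise independent sequences for which the central limit theorem fails, *Stochastics* 23 (1988), 439–448.

[13] M. Pătraşcu and M. Thorup, On the $k$-independence required by linear probing and minwise independence, arXiv:1302.5127.

[14] A.R. Pruss, A bounded $N$-tuplewise independent and identically distributed counterexample to the CLT, *Probab. Theory Related Fields* 111 (1998), 323–332.

[15] M. Raič, A completion of counterexamples to the classical central limit theorem for pair- and triplewise independent and identically distributed random variables, arXiv:2504.04620.

[16] W. Vervaat, Sample path properties of self-similar processes with stationary increments, *Ann. Probab.* 13 (1985), 1–27.

[17] L.M.N. Weakley, A strictly stationary, $M$-tuplewise independent counterexample to the central limit theorem, arXiv:1210.4598.
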